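\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\title{{\bf Transitivity and Rigidity of Anosov Flows\\ Quasiconformal on a Piece of an Unstable Leaf}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Hy}{\mathbb H^{n+1}}
\newcommand{\LL}{\mathcal L}
\newcommand{\tM}{\widetilde M}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sch}{\operatorname{Sch}}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\par\nopagebreak\smallskip}
\newcommand{\stm}[2]{\par\medskip{\bf #1} {\it #2}\par\medskip}
\begin{document}
\maketitle

{\bf Abstract}--{\it Consider an Anosov flow whose strong distributions have dimension at least two. We show that if it is uniformly quasiconformal on an open piece of one unstable leaf, then it is topologically transitive and, up to finite covers, orbit equivalent to a toral suspension or to a hyperbolic geodesic flow. The smooth classification of uniformly quasiconformal Anosov flows in these dimensions follows, with no invariant volume and no recurrence assumption.}

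\head{1. Introduction}

The rigidity theorems for quasiconformal Anosov systems begin by producing an invariant conformal structure, usually from an invariant volume or a dense orbit. We prove here that such a structure, once it exists somewhere, spreads over the whole manifold.

Throughout, $\phi_t$ is an Anosov flow generated by a $C^1$ vector field $X$ on a closed connected manifold $M$. Its splitting is $TM=\R X\oplus E^+\oplus E^-$, its strong unstable and stable leaves are $W^+_x$ and $W^-_x$, and
$$n=\dim E^+,\qquad m=\dim E^-.$$
Let $K^\pm(x,t)$ be the ratio of the largest to the smallest singular value of $D\phi_t|_{E^\pm_x}$. The flow is {\it uniformly quasiconformal} if $K^+$ and $K^-$ are bounded on $M\times\R$.

After the work of Kanai {\bf [Ka]} and Yue {\bf [Yu]} on geodesic flows and of Sadovskaya {\bf [Sa]} on contact flows, Fang ({\bf [Fa1]}, Theorem 1) classified the $C^\infty$ uniformly quasiconformal flows with $n,m\geq2$ which preserve a volume and have $E^+\oplus E^-$ smooth. He then classified the transitive ones with $n,m\geq 3$ up to smooth orbit equivalence {\bf [Fa2]}, and Abouanass {\bf [Ab]} treated transitive transversely holomorphic flows with $n=m=2$. For transitive diffeomorphisms see {\bf [KS]} and {\bf [Zh1]}. These classifications assume transitivity and control both distributions everywhere. Zhang {\bf [Zh2]} recently dispensed with transitivity for holomorphic diffeomorphisms of complex codimension one. Our main result is the following.

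\stm{Theorem 1.}{Suppose that $n,m\geq2$ and that $K^+$ is bounded on $Q\times[0,\infty)$, where $Q$ is a nonempty open subset of one strong unstable leaf. Then $\phi_t$ is topologically transitive. Up to finite covers, it is topologically orbit equivalent to the suspension of a hyperbolic toral automorphism, or to the geodesic flow of a closed hyperbolic $(n+1)$-manifold.}

To state the main step, call a set {\it saturated} if it is a union of weak stable leaves. A {\it holonomy map} is a homeomorphism between open subsets of strong unstable leaves, given locally by sliding along the weak stable foliation; the maps $\phi_t|_{W^+_x}$ are examples. An {\it invariant conformal structure} on a saturated open set $B$ is an atlas of topological charts on the sets $W^+_x\cap B$, with values in $S^n$, in which all holonomy maps are conformal diffeomorphisms. They may reverse orientation.

\stm{Theorem 2.}{Suppose that $n,m\geq 2$. Then every invariant conformal structure on a nonempty saturated open set extends to $M$. For the extension, every leaf $W^+_x$ is conformally $\R^n$, and in these coordinates all holonomy maps are locally M\"obius.}

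The idea is as follows. If the structure lives on $B\ne M$ and extends no further, the sets $W^+_x\cap B\neq W^+_x$ carry canonical complete metrics, given for $n\geq3$ by a Monge--Amp\`ere equation. An $L^1$ estimate shows that these metrics are invariant under stable holonomy. But they must degenerate as the leaf approaches an attractor contained in $B$.

With smoothness and control on both distributions, we obtain:

\stm{Corollary 1.}{Every $C^\infty$ uniformly quasiconformal Anosov flow with $n,m\geq2$ is, up to finite covers, $C^\infty$ orbit equivalent to one of the two models of Theorem 1. In particular it preserves a smooth volume.}

\stm{Corollary 2.}{Theorem 1 of {\bf [Fa1]} holds without an invariant volume. That is, if moreover $E^+\oplus E^-$ is $C^\infty$, then after rescaling time and passing to finite covers, $\phi_t$ is $C^\infty$ conjugate to a toral suspension or to the flow of $Y/(1+\alpha(Y))$, where $Y$ generates a hyperbolic geodesic flow and $\alpha$ is a closed $1$-form with $1+\alpha(Y)>0$.}

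The equivalence in Theorem 1 need not be $C^1$. Indeed, perturb a hyperbolic geodesic flow by a small vector field tangent to its weak stable foliation. Then $K^+$ stays bounded, while the stable multipliers of a closed orbit can be given different moduli. For $n=1$ the hypothesis is empty and transitivity fails {\bf [FW]}. We do not treat the case $m=1$, $n\geq2$. There transitivity is due to Verjovsky {\bf [Ve]}, but the non-algebraic flows of Fenley, Mann and Potrie {\bf [FMP]} carry, after time reversal, an invariant conformal structure in the above sense.

Section 2 contains the dynamical and geometric tools. Theorem 2 is proved in Section 3, and Theorem 1 and the corollaries in Section 4.

\head{2. Preliminaries.}
\head{2.1. Holonomy maps and conformal structures.}

Fix a continuous Lyapunov metric and constants $0<b<a$ with
$$e^{-at}\|u\|\leq\|D\phi_{\mp t}u\|\leq e^{-bt}\|u\|\qquad(u\in E^\pm,\ t\geq0).$$
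Let $W^\pm(x,s)$ be the ball of radius $s$ in $W^\pm_x$. Fix $r>0$ so small that leaf balls of radius $100r$ are almost Euclidean in $C^1$ coordinates, that on them the leaf distance is at most twice the distance in $M$, and that the local product structure gives the following.

\smallskip
(H) For $x$ close to $p$ there is a local holonomy map $H_{p,x}:W^+(p,r)\to W^+_x$, continuous in $(p,x)$, whose image contains $W^+(x,r/2)$. Moreover $\sup_{t\geq0}{\rm dist}(\phi_tz,\phi_tH_{p,x}z)\to0$ uniformly as ${\rm dist}(p,x)\to0$.
\smallskip

Conjugating by the flow, we see that any compact subset of $W^+_p$ is embedded in $W^+_x$ by a holonomy map close to the inclusion, once $x$ is close enough to $p$. Since stable leaves are simply connected, there is a canonical holonomy germ between any two points of the same leaf $W^-_x$.

The letters $C,c$ denote positive constants which may change. For the standard properties of quasiconformal maps see {\bf [Va]}. The next lemma adapts the method of Sullivan {\bf [Su]} and Tukia {\bf [Tu]}.

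\stm{Lemma 2.1.1.}{Under the hypotheses of Theorem 1, some nonempty saturated open set carries an invariant conformal structure.}

{\it Proof.} Shrink $Q$ and identify it with a domain of $\R^n$. We first show that the holonomy maps $H$ between open subsets of $Q$ are uniformly quasiconformal. Near a point $z$ we have $H(z')\in\phi_{\sigma(z')}W^-(z',R)$, with $\sigma$ continuous and $R<\infty$. For small $s$, let $t$ be the time at which $\phi_tB(z,s)$ has outer radius $r$ about $\phi_tz$, and put $t'=t-\sigma(z)$. As $s\to0$ we have $t\to\infty$. So $\phi_{-t}$ and $\phi_{-t'}$ map $W^+(\phi_tz,10r)$ and $W^+(\phi_{t'}Hz,10r)$ into $Q$. They are uniformly quasiconformal there, hence uniformly quasisymmetric on the balls of radius $5r$.

Thus $\phi_t\partial B(z,s)$ lies at distance between $cr$ and $r$ from $\phi_tz$. The map $\phi_{t'}H\phi_{-t}$ moves the points of $\phi_t\bar B(z,s)$ by $o(1)$. Applying $\phi_{-t'}$, we find that the ratio of the largest to the smallest distance from $Hz$ to $H\partial B(z,s)$ is eventually bounded by a constant independent of $H$ and $z$. This is the metric definition of quasiconformality.

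Countably many of these maps represent all their germs. At almost every $z\in Q$, the pullbacks of the standard conformal structure by these germs form a bounded subset of $SL(n,\R)/SO(n)$. Its circumcentre $\mu(z)$ defines a bounded measurable conformal structure which they preserve.

Let $x\in Q$ be a point of approximate continuity of $\mu$. After an affine change of coordinates, $x=0$ and $\mu(x)$ is standard. Choose $t_k\to\infty$ with $\phi_{t_k}x\to y$ and put $F_k=\phi_{-t_k}H_{y,\phi_{t_k}x}$. For a fixed large $k_0$, the maps $G_k=F_kF_{k_0}^{-1}$ are defined on a domain $Q_0\subset Q$ and preserve $\mu$. Their images shrink to $0$, and $G_k^{-1}(0)$ converges in $Q_0$. So for suitable $\lambda_k\to\infty$, a subsequence of $\lambda_kG_k$ converges to a quasiconformal embedding $G:Q_0\to\R^n$. The bounded structures $\mu(\cdot/\lambda_k)$ converge locally in measure to the standard one. By lower semicontinuity, $\int|DG|_\mu^n\leq\int|\det DG|$ on small balls, so $G$ is conformal for $\mu$.

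Compose $G$ with all holonomy maps into $Q_0$. This gives charts on the saturation of $Q_0$ whose transitions are $1$-quasiconformal, hence conformal. $\square$

\medskip
Let $B\neq\emptyset$ carry an invariant conformal structure. By (H), a chart at one point induces charts on all nearby plaques. A compact subset of $B$ is covered by finitely many such families, which we call {\it box charts}.

Put $Z=M\setminus B$, and let $d(x)\in[0,\infty]$ be the distance in $W^+_x$ from $x$ to $Z$. Since $Z$ is closed and saturated, $d$ is continuous. Also
$$e^{bt}d(x)\leq d(\phi_tx)\leq e^{at}d(x)\qquad(t\geq0).$$
Hence $A=\{d=\infty\}=\{x: W^+_x\subset B\}$ is compact and nonempty. It is a union of weak unstable leaves.

\stm{Lemma 2.1.2.}{For $x\in A$ there is a conformal homeomorphism $\psi_x:W^+_x\to\R^n$.}

{\it Proof.} Compose $\phi_{-t}$ with an $\R^n$-valued box chart at $\phi_{-t}x\in A$. We get conformal embeddings $\psi^t$ of domains exhausting $W^+_x$. Normalize them by similarities so that $x$ and another fixed point go to $0$ and $e_1$. Their images then contain balls $B(0,R_t)$ with $R_t\to\infty$. A subsequence converges to a conformal embedding $\psi_x$. The embeddings $\psi_x(\psi^t)^{-1}:B(0,R_t)\to\R^n$ fix $0$ and $e_1$, so they subconverge to a similarity. Thus $\psi_x$ is onto. $\square$

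\head{2.2. Two dynamical lemmas.}

A {\it stable disc} is a closed coordinate ball of diameter less than $r$ in a strong stable leaf. The first lemma matches small pieces of a stable disc with disjoint small pieces of finitely many unstable plaques.

\stm{Lemma 2.2.1.}{Let $P$ be a stable disc and let $\delta>0$ be small. There are plaques $Q_j=W^+(p_j,r)$, $1\leq j\leq J$, and $\epsilon>0$ with the following property. For every $T>0$, $P$ is covered by at most $Ce^{amT}$ relatively open sets $P_i$ of diameter at most $e^{-bT}$. Each has a point $y_i\in P_i$, an index $j=j(i)$ and a point $z_i\in W^+(p_j,r/8)$ such that:\\
$(i)$ For $y\in P_i$, the point $\phi_{-T}y$ is $\delta$-close to $p_j$, and the holonomy map $F_y=\phi_TH_{p_j,\phi_{-T}y}:Q_j\to W^+_y$ sends $z_i$ to $y$. For $y,y'\in P_i$, the germ of $F_{y'}F_y^{-1}$ at $y$ is the canonical one.\\
$(ii)$ The sets $\Delta_i=F_{y_i}^{-1}W^+(y_i,\epsilon)$ with the same index $j$ are disjoint. Their diameters tend to $0$ uniformly as $T\to\infty$.}

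{\it Proof.} Take $\epsilon\ll\delta$, and let $\{p_j\}$ be an $\epsilon$-dense finite set. Let $\{x_i\}$ be a maximal $\delta/2$-separated subset of $\phi_{-T}P$ for the leaf distance. Choose $p_j$ within $\epsilon$ of $x_i$ and put
$$y_i=\phi_Tx_i,\qquad P_i=P\cap\phi_TW^-(x_i,\delta/2),\qquad z_i=H_{p_j,x_i}^{-1}(x_i).$$
Only disjointness needs proof. Let $z\in\Delta_i\cap\Delta_{i'}$. In the list
$$x_i,\quad H_{p_j,x_i}z,\quad z,\quad H_{p_j,x_{i'}}z,\quad x_{i'},$$
the orbits of consecutive points stay close during $[0,T]$. So for $\epsilon$ small enough, $\phi_tx_i$ and $\phi_tx_{i'}$ stay within $\delta/8$ in $M$. Their stable distance is therefore at most $\delta/4$ whenever it is at most $r$. This holds for $t=T$, hence by continuity for $t=0$. Thus $i=i'$. $\square$

\stm{Lemma 2.2.2.}{Let $m\geq2$ and let $f:P\to\mathbb C$. Suppose that, as $T\to\infty$, we have $\max_i\osc_{P_i}f\to0$ and $\sum_i\osc_{P_i}f=o(e^{bT})$. Then $f$ is constant.}

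{\it Proof.} The first condition makes $f$ continuous. The difference of its values at the ends of a segment is at most the sum of $\osc_{P_i}f$ over the sets $P_i$ meeting the segment. Average over the translates of an interior segment by a small transverse $(m-1)$-disc. Each $P_i$ is met with probability $O(e^{-(m-1)bT})$, so the average tends to $0$. $\square$

\head{2.3. A geometric proposition.}

Let $V$ be an $n$-manifold with an atlas in $S^n$ having conformal transitions, and let $\B$ be the unit ball of $\R^n$. Call $V$ {\it hyperbolic} if there is no conformal immersion $\R^n\to V$. Following Kulkarni and Pinkall {\bf [KP]}, define a conformal metric $q_V$ by
$$|u|_{q_V}=\inf\{|\xi|:\ f:\B\to V\hbox{ a conformal immersion},\ Df(0)\xi=u\}.$$

A connected noncompact $V$ which is not hyperbolic is conformally a complete flat manifold. For $n=2$ this is uniformization. For $n\geq3$ the transitions are M\"obius, and the developing map shows that an immersed $\R^n$ is embedded in $\widetilde V$. It is all of $\widetilde V$, since otherwise $\widetilde V=S^n$. The deck transformations are then similarities without fixed points, hence isometries.

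The following substitute for the Poincar\'e metric is in the spirit of Loewner and Nirenberg {\bf [LN]}. See {\bf [Sm]} for a related construction in hyperbolic ends.

\stm{Proposition 2.3.1.}{Every hyperbolic $V$ carries a smooth complete conformal metric $h_V$ and an operator $\LL_V={\rm div}_{h_V}(\Theta\nabla\,\cdot\,)$, with $\Theta$ symmetric, having the following properties. All constants depend only on $n$.\\
$(i)$ The metrics $h_V$ and $q_V$ are comparable. Every point is the centre of a conformal immersion of $\B$ in which $h_V$ and $\Theta$ are uniformly positive definite and uniformly bounded in each $C^k$.\\
$(ii)$ If $F:V\to V'$ is a conformal immersion of hyperbolic manifolds and $F^*h_{V'}=v^{-2}h_V$, then
$$v\geq1,\qquad \LL_Vv\geq v-1.$$}

{\it Proof.} For $n=2$ take the Poincar\'e metric and its Laplacian. Then $(ii)$ follows from the Schwarz lemma and the equation $\Delta\log v=1-v^{-2}$.

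Let $n\geq3$. We may assume that $V$ is simply connected, because $(ii)$ will make $h_V$ invariant under deck transformations. For a conformal metric $h$ with Schouten tensor $\Sch_h$, put $S_h=I+h^{-1}\Sch_h$. With derivatives taken for $h$, we have
$$S_{v^{-2}h}=v^2S_h+(1-v^2)I+v\nabla^2v-\tfrac12|\nabla v|^2I.\eqno(1)$$
In particular $S=v\nabla^2v+(1-\frac12|\nabla v|^2)I$ for the metric $v^{-2}dx^2$. We shall solve
$$S_h>0,\qquad\det S_h=2^{-n}.\eqno(2)$$
We use Omori's principle {\bf [Om]}: on a complete manifold of bounded curvature, a $C^2$ function bounded below has a minimizing sequence along which its gradient tends to $0$ and its Hessian is $\geq-o(1)$.

{\it Step 1: a background metric.} Conformal immersions of $\B$ are lifts of round balls through the developing map. Two lifts which agree at a point agree on the intersection of the balls, which is connected. If $q_V$ vanished at a point, the complement of a point of $S^n$ would lift. So $q_V>0$.

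Choose $f_x:\B\to V$ with $f_x(0)=x$ and $|Df_x(0)|_{q_V}\geq1/2$. We claim that $c\leq|Df_x|_{q_V}\leq C$ on $\frac34\B$. The upper bound is clear. Develop so that $f_x$ lifts $\B$ itself. If $|Df_x(\xi)|_{q_V}$ were very small, a ball containing $\xi$ with very small complement would lift compatibly with $f_x$. This complement is not contained in $\B$, since $S^n$ does not lift. So it is far from $0$, and $|Df_x(0)|_{q_V}$ is very small too, a contradiction.

Hence $q_V$ is complete, and the transitions between overlapping charts $f_x|_{\frac12\B}$ lie in a fixed compact set of M\"obius maps. A partition of unity of bounded multiplicity gives a conformal metric $g$, comparable with $q_V$ and uniformly bounded in each $C^k$ in these charts.

{\it Step 2: every complete $h$ with $S_h>0$ satisfies $h\geq q_V/4$.} Develop so that a given point goes to $0$, and $h=v^{-2}dx^2$ with $v(0)=1$, $\nabla v(0)=0$. Lift a ray from $0$, and put $w=\sqrt v$ along it. Then $S_h>0$ gives
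$$2w^3w''=vv''-\tfrac12v'^2>-1.$$
So $w''>-4$ while $w\geq\frac12$, and thus $w\geq1-2t^2\geq\frac12$ for $t\leq\frac12$. The lifted ray has speed at most $4$, and by completeness it continues up to $t=\frac12$. Therefore $\frac12\B$ lifts, which proves the claim. Writing $h=e^{-2u}g$, we get $u\leq C_0$.

{\it Step 3: interior estimates.} This computation is of the type used in {\bf [GW]}. In a chart, suppose that $c\leq v\leq C$, that $S>0$, and that $\log\det S$ is a given function of $(x,v)$ with bounded derivatives. Then $\nabla^2v\geq-CI$, so $\nabla v$ is bounded on a smaller ball. Put
$$W=S/v=\nabla^2v-\beta I,\qquad\beta=(\tfrac12|\nabla v|^2-1)/v,$$
and let $W^{ij}$ be the inverse matrix. We have $\tr W^{-1}\geq c$, since $\det W$ is bounded. Apply the Euclidean Laplacian to $\log\det W$. By concavity,
$$W^{ij}(\Delta v)_{ij}\geq\tr W^{-1}\Big(\frac{|\nabla^2v|^2+\nabla v\cdot\nabla\Delta v}{v}-C(1+|\nabla^2v|)\Big).$$
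Let $\eta$ be a cutoff. At a positive maximum of $\eta^2\Delta v$ we have $|\nabla\Delta v|\leq C\Delta v/\eta$ and $\nabla^2\Delta v\leq C\eta^{-2}(\Delta v)I$. So $\eta^2|\nabla^2v|^2\leq C(1+|\nabla^2v|)$ there, which bounds $\eta^2\Delta v$. On a smaller ball $W$ is thus bounded, and it is uniformly positive because $\det W\geq c$. The Evans--Krylov and Schauder estimates ({\bf [GT]}, Chapters 17 and 6) bound all derivatives.

{\it Step 4: existence.} For $h=e^{-2u}g$ consider the equations
$$S_h>0,\qquad\log\det S_h=f+\Lambda(u-C_0)\eqno(3)$$
in the space of uniformly $C^{2,\alpha}$ functions. Start with $\Lambda=2n+1$, a very negative constant $u$, and the function $f$ which (3) then defines. First move $f$ linearly to $-n\log2$, and then decrease $\Lambda$ to $0$. Put $\sigma=\tr S_h^{-1}$. By (1), the linearization is
$$w\mapsto\tr(S_h^{-1}\nabla^2w)-(2\sigma-2n+\Lambda)w.$$
In the second stage $\det S_h\leq2^{-n}$ by Step 2, so $\sigma\geq2n$. In both stages, therefore, $2\sigma-2n+\Lambda\geq1$. The linearization is invertible by the maximum principle and the Schauder estimates, so solvability is an open condition.

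If $\inf u$ is below a fixed constant, then $S_h\geq\frac34I$ far along an Omori sequence for $u$, by (1). In the first stage this bounds $\inf u$ from below, by (3). In the second stage it is impossible. Steps 2 and 3 now bound all derivatives of $u$, so solvability is also a closed condition. We obtain a solution $h_V$ of (2), and with $\Theta=S_{h_V}^{-1}$ it satisfies $(i)$.

{\it Step 5: comparison.} Put $S=S_{h_V}$ and $S'=S_{v^{-2}h_V}$. Both have determinant $2^{-n}$. Since $F^*q_{V'}\leq q_V$, we have $v_0=\inf v>0$. If $v_0<1$, then Omori's principle, (1) and Minkowski's determinant inequality give $\frac12\geq\frac12v_0^2+1-v_0^2$, which is false. So $v\geq1$.

By conformal flatness $S$ is a Codazzi tensor. Its cofactor $2^{-n}\Theta$ is therefore divergence free, and $\LL_Vv=\tr(\Theta\nabla^2v)$. Finally $\tr(\Theta S')\geq n$ and $\sigma\geq 2n$ by the arithmetic-geometric mean inequality. So (1) gives
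$$v\,\LL_Vv\geq(v^2-1)(\sigma-n)\geq v(v-1).\qquad\square$$

\head{3. The proof of Theorem 2.}
\head{3.1. Preparations.}

By Zorn's lemma, we may suppose that the given structure on $B$ extends to no larger saturated open set. Until the end of Subsection 3.2, assume for a contradiction that $Z\neq\emptyset$. Put $V_x=W^+_x\cap B$.

\stm{Lemma 3.1.1.}{If $x\notin A$, then $V_x$ is hyperbolic.}

{\it Proof.} Suppose that a component $\Omega$ of $V_x$ is conformally a complete flat manifold. It has at most two ends, so its complement in the sphere $W^+_x\cup\{\infty\}$ has at most two components.

Suppose that these are points, so that $\Omega=W^+_x\setminus\{z\}$. For $n\geq3$ this is simply connected with two ends, hence not flat. For $n=2$ it is conformally $\mathbb C^*$, which gives a chart at $z$. Isolated singularities are removable, so the structure extends to the union of $B$ and the weak stable leaf of $z$. This set is open, contrary to maximality.

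So the complement has a nondegenerate component $Y$. We build a binary tree in $\Omega$ descending to $Y$. Say that $w\in\Omega$ is {\it seen at time} $t$ if $\phi_tw$ is at distance $r$ from $\phi_tY$, and $W^+(\phi_tw,100r)$ lies in $\phi_t(\Omega\cup Y)$ and does not contain $\phi_tY$. Put
$$N(w)=\Omega\cap\phi_{-t}W^+(\phi_tw,10r).$$
Any point of $\Omega$ close enough to a finite boundary point of $Y$ is seen at some time. Take one as the root.

Let $w$ be seen at time $t$, and let $z\in\phi_tY$ be nearest to $\phi_tw$. The continuum $\phi_tY$ meets the coordinate sphere about $z$ through $\phi_tw$. Starting from $\phi_tw$, follow the segment to $z$, and also an arc of great circle on this sphere leading to $\phi_tY$; here $n\geq2$ is used. Stop each path when its distance to $\phi_tY$ first equals $\theta r$, where $\theta$ is a small constant. The two endpoints are at least $r/2$ apart. Their images under $\phi_{-t}$ are the children of $w$. They are seen at times $t'$ with
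$$a^{-1}\log(1/\theta)\leq t'-t\leq b^{-1}\log(1/\theta).$$
For $\theta$ small, the sets $N(\cdot)$ of the two children are disjoint subsets of $N(w)$.

For $u\in C_c^\infty(\Omega)$, let $u_w$ be the mean of $u\circ\phi_{-t}$ on a ball of small fixed size about $\phi_tw$ in a box chart. The two paths have bounded length and lie in the compact set $\{\theta r\leq d\leq10r\}$. The Poincar\'e inequality on a bounded chain of chart balls gives, for each child $w'$,
$$|u_w-u_{w'}|^n\leq C\int_{N(w)}|\nabla u|^n,$$
the integral being conformally invariant. Suppose that $u=1$ on the ball of the root. Since $u_w=0$ in all late generations, averaging over the branches and H\"older's inequality give
$$1\leq C\sum_{k\geq0}2^{-k/n}\Big(\int_\Omega|\nabla u|^n\Big)^{1/n}.$$
But on a complete flat $n$-manifold, logarithmic cutoffs make the last integral arbitrarily small. $\square$

\medskip
The set $\Sigma=\{d=r\}$ is compact. Define a continuous function $\tau$ on $B\setminus A$ by $\phi_{-\tau(x)}x\in\Sigma$. Choose a leafwise conformal metric on $B$, continuous in box charts, and transport its values on $\Sigma$ by the flow. We obtain a continuous flow-invariant conformal metric $g$ on the sets $V_x$, $x\notin A$. Compactness of $\Sigma$ and invariance give $s_0>0$ with the following property.

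\smallskip
(W) For $s\leq s_0$, the $g$-ball of radius $s$ about $x$ is relatively compact in a chart where $g$ is uniformly comparable with the Euclidean metric, and $\tau$ varies by at most $1$ on it. If $\tau(x)\leq0$, the ball contains $W^+(x,c_se^{a\tau(x)})$ and is contained in $W^+(x,\frac r8e^{b\tau(x)})$.

\stm{Lemma 3.1.2.}{The metrics $h_{V_x}$, $x\notin A$, are uniformly comparable with $g$.}

{\it Proof.} By (W), $q_{V_x}\leq Cg$. If the reverse bound fails, there are conformal immersions $f_k:\B\to V_{x_k}$ with $|Df_k(0)|_g\to\infty$. As in Brody's lemma {\bf [Br]}, rescale at a maximum of $(\frac12-|\xi|)|Df_k(\xi)|_g$. We get immersions of balls of radii tending to infinity, with derivative at most $2$ everywhere and equal to $1$ at the centre. Compose with the flow to put the images of the centres in $\Sigma$. By (W), $\tau$ stays bounded on the images of each compact set. So a subsequence converges to a conformal immersion $\R^n\to V_x$ with $x\in\Sigma$, contrary to Lemma 3.1.1. $\square$

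\head{3.2. Invariance of the canonical metrics.}

Since $M$ is connected, $A$ has a boundary point $x_0$. The leaf $W^-_{x_0}$ lies in $B$. It does not lie in $A$, for otherwise the local product structure would make $x_0$ interior to $A$.

Take a chart centred at $x_0$ and carry it by the canonical germs to charts $\zeta_y$ centred at the points $y\in W^-_{x_0}$. For $y\notin A$ define $\kappa(y)>0$ by
$$h_{V_y}=\kappa(y)^2|d\zeta_y|^2\quad\hbox{at }y.$$

\stm{Lemma 3.2.1.}{The function $\kappa$ is locally constant on $W^-_{x_0}\setminus A$.}

{\it Proof.} Apply Lemma 2.2.1 to a stable disc $P\subset W^-_{x_0}\setminus A$. Constants may depend on $P$, but not on $T$, which is large. Fix one of the indices $j$ which occur, write $p=p_j$, and consider only those $i$ with $j(i)=j$.

Since $d$ is bounded on $P$, we have $d(z_i)\to0$ uniformly as $T\to\infty$. In particular $Z$ meets $W^+(p,r/4)$. Put
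$$U=B\cap W^+(p,r),\qquad U'=B\cap W^+(p,3r/4),\qquad\LL=\LL_U.$$
Then $U$ is hyperbolic and $\tau<0$ on $U'$. For $y\in P_i$, the map $F_y$ embeds $U$ conformally in $V_y$. Write $F_y^*h_{V_y}=(1+u_y)^{-2}h_U$. By Proposition 2.3.1,
$$u_y\geq0,\qquad\LL u_y\geq u_y.$$
The germ of $\zeta_yF_y$ at $z_i$ does not depend on $y\in P_i$, so neither does $\kappa(y)(1+u_y(z_i))$. Hence
$$\osc_{P_i}\log\kappa\leq\sup_{y\in P_i}u_y(z_i).\eqno(4)$$

{\it Step 1: a uniform bound.} We have $h_U\geq h_{V_p}\geq cg$, and (W) gives $h_U\leq Cg$ on $U'$. Next let $z\in U'$, $t=-\tau(z)$ and $H=H_{p,\phi_{-T}y}$. Near $\phi_tz\in\Sigma$, the map $\phi_tH\phi_{-t}$ is a short holonomy by (H), so it is the identity in a box chart. If $\delta$ is small, it changes $g$ at $\phi_tz$ by a factor at most $2$. By flow invariance, $F_y^*g$ is comparable with $g$ on $U'$. Lemma 3.1.2 now gives
$$u_y\leq C_1\quad\hbox{on }U'.$$

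Fix a small $s>0$. For $x\in B\cap W^+(p,r/2)$, let $O(x)$ be the closed $h_U$-ball of radius $s$ about $x$. It lies in the ball of (W), hence in $U'$, and it has uniformly bounded geometry. The map $F_{y_i}$ sends $O(z_i)$ into the $g$-ball of radius $Cs$ about $y_i$. As $P$ is compact, that ball lies in $W^+(y_i,\epsilon)$ for $s$ small. So $O(z_i)\subset\Delta_i$, and the balls $O(z_i)$ are disjoint.

We shall use two local facts about functions with $\LL u\geq u$:
$$u(x)>0\ \Longrightarrow\ \max_{O(x)}u\geq(1+c)u(x),\eqno(5)$$
$$u\geq0\ \Longrightarrow\ u(x)\leq C\int_{O(x)}u.\eqno(6)$$
Integrals refer to $h_U$. For (5), compare $u$ on a coordinate ball with a multiple of $1-c'+c'|\xi|^2$, which is a supersolution for small $c'$. Inequality (6) is the local maximum principle ({\bf [GT]}, Theorem 9.20).

Iterate (5) for $u_y$, starting at $z_i$. By (W), and since $\tau(z_i)\to-\infty$, the number of steps needed to leave $W^+(p,r/2)$ tends to infinity. As $u_y\leq C_1$, the right side of (4) tends to $0$ uniformly in $i$.

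{\it Step 2: a common majorant with small integral.} For $N>0$ put
$$U_N=\{x\in B\cap W^+(p,r/2):\tau(x)\geq-N\}.$$
By (W), this set is covered by $Ce^{anN}$ balls of $h_U$-radius $s/4$ centred in it. Adding bump functions, we get nonnegative $\chi,f\in C^\infty_c(U)$ with
$$\chi\geq C_1\hbox{ on }U_N,\qquad f\geq\chi-\LL\chi,\qquad\int f\leq Ce^{anN}.$$
Solve $w-\LL w=f$ with zero boundary values on a smooth exhaustion of $U$, and pass to the increasing limit. The maximum principle gives $w\geq\chi$. Because $\LL$ has divergence form,
$$\int_Uw\leq\int_Uf\leq Ce^{anN}.$$

The function $u=u_y-w$ satisfies $\LL u\geq u$. It is at most $C_1$ on $U'$ and at most $0$ on $U_N$. Suppose that $u(x)>0$ at a point of $B\cap W^+(p,r/4)$, and iterate (5) from $x$. While the successive points stay in $W^+(p,r/2)$, they avoid $U_N$, so each step has length at most $\frac r8e^{-bN}$ in the leaf. Hence at least $e^{bN}$ steps can be made. This shows that
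$$u_y\leq w+C_1(1+c)^{-e^{bN}}\quad\hbox{on }B\cap W^+(p,r/4).$$

{\it Step 3: summation.} The function $w$ depends neither on $i$ nor on $y$, and the disjoint balls $O(z_i)$ lie in $W^+(p,r/4)$. So (4) and (6) give
$$\sum_i\osc_{P_i}\log\kappa\leq Ce^{anN}+Ce^{amT}(1+c)^{-e^{bN}}.$$
Choose $e^{bN}=T^2$. The right side is then $O(T^{2an/b})$. Sum over the finitely many $j$ and apply Lemma 2.2.2. $\square$

\medskip
Set $\kappa=0$ on $W^-_{x_0}\cap A$. If $y\notin A$ tends to $y_\infty\in A$ within $W^-_{x_0}$, holonomy embeds larger and larger balls of $W^+_{y_\infty}\cong\R^n$ in $V_y$. So $\kappa(y)\to0$ by Proposition 2.3.1$(i)$. Thus $\kappa$ is continuous on the connected leaf $W^-_{x_0}$. It is not constant, yet by Lemma 3.2.1 it takes countably many values. This contradiction proves that $B=M$.

\head{3.3. M\"obius holonomy.}

Now $A=M$, and Lemma 2.1.2 provides the coordinates $\psi_x$. For $n\geq3$, Liouville's theorem finishes the proof of Theorem 2. For $n=2$ we use the Schwarzian derivative $\mathcal S$. Transverse projective structures were obtained for transitive holomorphic systems by Ghys {\bf [Gh]} and Abouanass {\bf [Ab]}, and the next lemma is a variant of their approach.

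\stm{Lemma 3.3.1.}{For $n=2$, the holonomy maps are locally M\"obius in the coordinates $\psi_x$.}

{\it Proof.} Define $\zeta_y$ along a stable disc $P$ as above. Orient $\psi_y$ so that $\psi_y\zeta_y^{-1}$ is holomorphic, and put $f(y)=\mathcal S(\psi_y\zeta_y^{-1})(0)$. Apply Lemma 2.2.1, using on $Q_j$ the coordinate $\psi_{p_j}$ or its conjugate. For $y\in P_i$, the map $\psi_yF_y$ is univalent on a disc of fixed size about $z_i$, so $|\mathcal S(\psi_yF_y)(z_i)|\leq C$.

The germ $G_i=F_y^{-1}\zeta_y^{-1}$ does not depend on $y\in P_i$, and it maps a disc of fixed size univalently into $\Delta_i$. By the chain rule for $\mathcal S$,
$$\osc_{P_i}f\leq C|G_i'(0)|^2\leq C\,{\rm area}(\Delta_i).$$
So $f$ is constant by Lemma 2.2.2. Hence every canonical germ has zero Schwarzian derivative at its base point. Every holonomy germ is a composition of such germs and of flow maps, and the latter are similarities in the coordinates $\psi_x$. $\square$

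\head{4. Proof of Theorem 1.}
\head{4.1. The developing map.}

By Lemma 2.1.1 and Theorem 2, the weak stable foliation is transversely M\"obius. Lift everything to the universal cover $\tM$ and put $\Gamma=\pi_1(M)$. As in {\bf [Gh]} and {\bf [Fa2]}, there are a continuous developing map $D:\tM\to S^n$, constant on weak stable leaves, and a homomorphism $\rho:\Gamma\to{\rm Isom}(\Hy)$ with $D\gamma=\rho(\gamma)D$.

The map $D\psi_x^{-1}$ is locally, hence globally, M\"obius. So $D$ maps $W^+_x$ homeomorphically onto the complement of a point $\omega(x)$. The map $\omega$ is equivariant and constant on weak unstable leaves. It is continuous, because any compact subset of $W^+_x$ is carried by holonomy into all nearby leaves. Let $\pi:\tM\to L$ be the projection to the space of weak unstable leaves. We regard $\omega$ as a map on $L$.

\stm{Lemma 4.1.1.}{There is a continuous equivariant map $\Psi:\tM\to T^1\Hy$ sending the orbit of each $x$ homeomorphically onto the oriented geodesic from $\omega(x)$ to $D(x)$. If $p(x)$ is the base point of $\Psi(x)$, then $(p,\pi):\tM\to\Hy\times L$ is a homeomorphism. The space $L$ is a connected $m$-manifold. For each $z\in S^n$, the components of $L\setminus\omega^{-1}(z)$ are homeomorphic to $\R^m$ and correspond bijectively to the weak stable leaves in $D^{-1}(z)$.}

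{\it Proof.} In upper half-space coordinates with $\omega(x)=\infty$ and $D(x)=0$, let $\Psi_0(x)$ be the downward unit vector above $0$ at height $\sup_{W^+(x,r)}|D|$. This is well defined, continuous and equivariant. Let $G_t$ be the geodesic flow. Then $\Psi_0(\phi_tx)=G_{\alpha(x,t)}\Psi_0(x)$ for a continuous cocycle $\alpha$ on $M$, and $\alpha(\cdot,T)>0$ for large $T$. Put
$$\Psi(x)=G_{\sigma(x)}\Psi_0(x),\qquad\sigma(x)=\frac1T\int_0^T\alpha(x,t)\,dt.\eqno(7)$$
Along the flow, $\Psi$ has speed $\alpha(x,T)/T\geq c$. This proves the first assertion.

It follows that $p$ maps each weak unstable leaf bijectively onto $\Hy$. So $(p,\pi)$ is a continuous bijection. In a foliation box with plaque coordinate $u$ and transverse coordinate $v$, the map $(u,v)\mapsto(p(u,v),v)$ is open by invariance of domain. Hence $(p,\pi)$ is a homeomorphism, and $L$ is Hausdorff.

We get $D^{-1}(z)\cong\R\times(L\setminus\omega^{-1}(z))$, the first factor being the orbits. On the other hand, $D^{-1}(z)$ is a closed submanifold whose components are weak stable leaves. The lifted flow has no closed orbit, so the orbit space of each such leaf is a strong stable leaf. This proves the rest. $\square$

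\stm{Lemma 4.1.2.}{If a fibre of $\omega$ is nonempty and discrete, it is a single point and $L$ is compact. Moreover, almost every fibre is discrete.}

{\it Proof.} Since $m\geq2$, the complement of a discrete fibre is connected, hence homeomorphic to $\R^m$. It has just one end, which gives the first statement.

Apply Lemma 2.2.1 to a stable disc $P$, and lift $P$ to $\tM$. There is a round ball $O$ about the point $D(P)$ contained in $D(W^+(y,\epsilon))$ for all $y\in P$. In the coordinate $\psi_{p_j}$, the map $DF_y$ is a M\"obius map $g_i$ independent of $y\in P_i$. The round ball $g_i^{-1}O$ lies in $\Delta_i$, so its radius $r_i$ satisfies $\sum r_i^n\leq C$.

For large $T$ this ball is at a definite distance from $S^n\setminus Q_j$. By invariance of cross-ratios, $g_i(S^n\setminus Q_j)$ has diameter at most $Cr_i$. This set contains $\omega(P_i)$. The number of these sets containing a point $z$ therefore has bounded integral over $S^n$. Since the diameters of the $P_i$ tend to $0$, Fatou's lemma shows that almost every $z$ has finitely many preimages in $P$. Finally, the interiors of countably many discs $\pi(P)$ cover $L$. $\square$

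\head{4.2. Geodesic flows.}

\stm{Lemma 4.2.1.}{If $L$ is compact, then $\Psi$ is a homeomorphism.}

{\it Proof.} We show that the fibres of $\omega$ are finite, by a pigeonhole argument like that in {\bf [FMP]}. If $v\in T^1\Hy$ has backward endpoint $z$, then $\pi$ identifies $\Psi^{-1}(v)$ with $\omega^{-1}(z)$. Each $\Psi^{-1}(v)$ lies in a translate of a fixed compact set. So it is covered by $k$ sets of a small fixed diameter, with $k$ independent of $v$.

Suppose that $\Psi^{-1}(v)$ has $k+1$ points. Then two of them, $x$ and $x'$, have orbits which cross $\Psi^{-1}(G_{-t}v)$ at nearby points for arbitrarily large $t$. These points have the same image under $D$, so they lie on one local weak stable leaf. Flowing forward, we see that the orbit of $x'$ comes arbitrarily close to $x$. Hence $\pi(x)=\pi(x')$, a contradiction.

No fibre is empty, since $L$ is not $\R^m$. By Lemma 4.1.2, $\omega:L\to S^n$ is a homeomorphism. Hence so is $\Psi=(p,\omega\pi)$. $\square$

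\medskip
In this case $\rho$ identifies $\Gamma$ with a uniform lattice. By Selberg's lemma, a finite cover of $\phi_t$ is orbit equivalent to the geodesic flow of a closed hyperbolic manifold.

\head{4.3. Suspensions.}

Now suppose that $L$ is not compact. By Lemmas 4.1.1 and 4.1.2, $\omega(L)$ has measure zero, and $D^{-1}(z)$ is a single weak stable leaf for almost every $z$.

\stm{Lemma 4.3.1.}{The map $\omega$ is constant.}

{\it Proof.} The group $\rho(\Gamma)$ acts cocompactly on $\Hy$, so it preserves no proper totally geodesic subspace. Such a group is discrete, or its closure contains the identity component of ${\rm Isom}(\Hy)$, or it fixes a point of $S^n$ {\bf [ChG]}.

Suppose that it is discrete. Take a compact set $M_0$ with $\Gamma M_0=\tM$, and $o\in\Hy$. The elements $\gamma$ for which $\gamma M_0$ meets $p^{-1}(o)$ have finitely many images under $\rho$. So $\omega(L)$ is compact. Being invariant under a uniform lattice, it equals $S^n$, which is impossible.

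We exclude the second case by the amenability argument of Carri\`ere and Ghys {\bf [CaG]}. Choose a nonnegative $\chi\in C_c(\tM)$ with $\sum_\gamma\chi(\gamma^{-1}x)=1$. Then $\beta(x)=(\chi(\gamma^{-1}x))_\gamma$ is a uniformly continuous equivariant map to the probability vectors in $\ell^1(\Gamma)$. Let $x(z)$ be the point of a fixed strong unstable leaf with $D(x(z))=z$, and let $dz$ be the round probability measure. Put
$$\nu_T=\int_{S^n}\frac1T\int_0^T\beta(\phi_tx(z))\,dt\,dz.$$
For almost every $z$, the points $\gamma x(z)$ and $x(\rho(\gamma)z)$ lie on the same weak stable leaf, so their orbits are asymptotic after a time shift. Therefore
$$\limsup_{T\to\infty}\|\gamma\nu_T-\nu_T\|_1\leq\|\rho(\gamma)_*dz-dz\|,$$
where the last norm is total variation. By {\bf [BG]}, a dense subgroup of a connected semisimple Lie group contains a dense free subgroup. So there are $\gamma_1,\gamma_2\in\Gamma$ generating a free group of rank two, with $\rho(\gamma_1),\rho(\gamma_2)$ arbitrarily close to the identity. But the paradoxical decomposition of this free group gives an absolute positive lower bound for $\max_i\|\gamma_i\nu-\nu\|_1$ over all probability vectors $\nu$ on $\Gamma$. This is a contradiction.

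Hence $\rho(\Gamma)$ fixes a point $\infty$. The set $D^{-1}(\infty)$ projects to a compact submanifold of $M$ whose components are weak stable leaves. No such leaf is compact. So $D$ omits $\infty$, and $\omega\equiv\infty$. $\square$

\stm{Lemma 4.3.2.}{A finite cover of $\phi_t$ is orbit equivalent to the suspension of a hyperbolic toral automorphism.}

{\it Proof.} The group $\rho(\Gamma)$ consists of similarities of $\R^n$. The logarithm of their ratios is a class in $H^1(M,\R)$. Represent it by a smooth closed form. A primitive on $\tM$ differs by a bounded function from the logarithm of the height of $p$, which decreases at a definite rate along orbits. So the form has negative integral on all long orbit segments. By Schwartzman's criterion {\bf [Sc]}, the flow has a closed connected global section $N$.

The return map $f$ is an Anosov diffeomorphism. The map $(D,\pi)$ identifies $\widetilde N$ with $\R^n\times L$, the factors being the unstable and stable leaves. Every lift $\tilde f$ acts on the orbit space as an element of $\Gamma$, so it induces a similarity of $\R^n$. Its ratio cannot be less than $1$. Otherwise $\tilde f$ would preserve a stable leaf, have a fixed point in it, and contract the unstable leaf of that point. This applies to all the lifts $\gamma^k\tilde f$ with $\gamma\in\pi_1(N)$, $k\in\mathbb Z$. Hence $\pi_1(N)$ acts on $\R^n$ by isometries. All lifts then have the same ratio $\lambda$, and a periodic point shows that $\lambda>1$.

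Write $[x,y]$ for the intersection of the unstable leaf of $x$ with the stable leaf of $y$ in $\widetilde N$. Hammerlindl's theorem {\bf [Ha]} says that $f$ is conjugate to an affine automorphism of an infranilmanifold if the leaf distances from $[x,y]$ to $x$ and to $y$ are bounded by a polynomial in ${\rm dist}(x,y)$. We check this for ${\rm dist}(x,y)\leq R$, where $R\geq2$.

By cocompactness, $|Dx-Dy|\leq CR$, and the unstable distance from $x$ to $[x,y]$ is at most $CR$. Again by cocompactness, unstable holonomy between stable leaves whose $D$-values differ by at most $1$ sends pairs at distance at most $1$ to pairs at distance at most $C$. Conjugate by $\tilde f^k$ with $k=O(\log R)$ and subdivide into unit steps. When the $D$-values differ by at most $CR$, the bound becomes $R^C$. Now join $x$ to $y$ by $O(R)$ short stable and unstable steps, and project them to the stable leaf of $y$. This gives the polynomial bound.

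After a finite cover, $f$ is thus conjugate to an automorphism of a nilmanifold $\Gamma_1\backslash\mathcal N$. The space of stable leaves in $\mathcal N$ is $\mathcal N/\mathcal N^-$, where $\mathcal N^-$ is the contracted subgroup. A finitely generated nilpotent group of Euclidean isometries is virtually abelian. So the commutator subgroup of a finite index subgroup of $\Gamma_1$ acts trivially on $\mathcal N/\mathcal N^-$. It is a lattice in $[\mathcal N,\mathcal N]$, whence $[\mathcal N,\mathcal N]\subset\mathcal N^-$. The automorphism then contracts $[\mathcal N,\mathcal N]$ while preserving a lattice in it. So $\mathcal N$ is abelian. $\square$

\medskip
Both models are topologically transitive, so $\phi_t$ is too. Theorem 1 is proved.

\head{4.4. Proof of the corollaries.}

Let $\phi_t$ be as in Corollary 1. It is transitive by Theorem 1, so the results of {\bf [Sa]} apply, in the form given in Subsection 2.1 of {\bf [Fa2]}. They say that the weak foliations are $C^\infty$, and that the strong leaves have $C^\infty$ linearizing charts in which the holonomy maps are conformal. Run Subsections 4.1--4.3 with these structures, for the flow and for its inverse. The two developing maps $D^+$ and $D^-$ are $C^\infty$ submersions. Both flows fall in the same case, since $\tM$ is contractible only in the suspension case.

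In the geodesic case, $D^-$ and $\omega$ both give homeomorphisms $L\to S^n$ conjugating the action of $\Gamma$ to that of a uniform lattice. By Mostow rigidity they differ by a M\"obius map. So $\Psi$ is a local $C^\infty$ diffeomorphism transversally to the orbits.

In the suspension case, $D^+$ gives a homeomorphism from the unstable subspace of the toral automorphism onto $\R^n$. It conjugates a dense group of translations to isometries. By closure, it conjugates all translations to a transitive abelian group of isometries, which must be the translation group. So it is affine. The same holds for $D^-$, and the orbit equivalence is again transversally a local $C^\infty$ diffeomorphism.

In either case, a partition of unity lets us slide the orbit equivalence along the orbits of the model to a $C^\infty$ map. Averaging as in (7) makes its derivative along orbits positive. The result is a local diffeomorphism homotopic to a homeomorphism, hence a diffeomorphism. Smooth time changes of the models preserve a smooth volume, and such a volume descends under finite covers. This proves Corollary 1. Corollary 2 now follows from Theorem 1 of {\bf [Fa1]}. $\square$

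\medskip
Our construction of a conformal structure requires a uniform bound on the distortion. This leaves the following open here.

\stm{Question.}{Let $n,m\geq2$, and suppose only that $\sup_xK^+(x,t)$ grows subexponentially in $t$. Must $\phi_t$ be topologically transitive?}

\head{References}
{\small

{\bf [Ab]} M. Abouanass, On global rigidity of transversely holomorphic Anosov flows, arXiv:2505.06572.

{\bf [BG]} E. Breuillard and T. Gelander, On dense free subgroups of Lie groups, {\it J. Algebra} 261 (2003) 448--467.

{\bf [Br]} R. Brody, Compact manifolds and hyperbolicity, {\it Trans. Amer. Math. Soc.} 235 (1978) 213--219.

{\bf [CaG]} Y. Carri\`ere and \'E. Ghys, Relations d'\'equivalence moyennables sur les groupes de Lie, {\it C. R. Acad. Sci. Paris} 300 (1985) 677--680.

{\bf [ChG]} S. S. Chen and L. Greenberg, Hyperbolic spaces, in {\it Contributions to Analysis}, Academic Press (1974) 49--87.

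{\bf [Fa1]} Y. Fang, Smooth rigidity of uniformly quasiconformal Anosov flows, {\it Ergod. Th. and Dynam. Sys.} 24 (2004); arXiv:math/0503188.

{\bf [Fa2]} Y. Fang, On orbit equivalence of quasiconformal Anosov flows, arXiv:math/0503192.

{\bf [FMP]} S. Fenley, K. Mann and R. Potrie, Exotic codimension one Anosov flows, arXiv:2605.25082.

{\bf [FW]} J. Franks and R. Williams, Anomalous Anosov flows, {\it Lecture Notes in Math.} 819 (1980) 158--174.

{\bf [Gh]} \'E. Ghys, Holomorphic Anosov systems, {\it Invent. Math.} 119 (1995) 585--614.

{\bf [GT]} D. Gilbarg and N. Trudinger, {\it Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

{\bf [GW]} P. Guan and G. Wang, Local estimates for a class of fully nonlinear equations arising from conformal geometry, {\it Int. Math. Res. Not.} (2003) 1413--1432.

{\bf [Ha]} A. Hammerlindl, Polynomial global product structure, {\it Proc. Amer. Math. Soc.} 142 (2014); arXiv:1203.5319.

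{\bf [Ka]} M. Kanai, Differential-geometric studies on dynamics of geodesic and frame flows, {\it Japan. J. Math.} 19 (1993) 1--30.

{\bf [KP]} R. Kulkarni and U. Pinkall, A canonical metric for M\"obius structures and its applications, {\it Math. Z.} 216 (1994) 89--129.

{\bf [KS]} B. Kalinin and V. Sadovskaya, On local and global rigidity of quasiconformal Anosov diffeomorphisms, {\it J. Inst. Math. Jussieu} 2 (2003) 567--582.

{\bf [LN]} C. Loewner and L. Nirenberg, Partial differential equations invariant under conformal or projective transformations, in {\it Contributions to Analysis}, Academic Press (1974) 245--272.

{\bf [Om]} H. Omori, Isometric immersions of Riemannian manifolds, {\it J. Math. Soc. Japan} 19 (1967) 205--214.

{\bf [Sa]} V. Sadovskaya, On uniformly quasiconformal Anosov systems, {\it Math. Res. Lett.} 12 (2005) 425--441.

{\bf [Sc]} S. Schwartzman, Asymptotic cycles, {\it Ann. of Math.} 66 (1957) 270--284.

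{\bf [Sm]} G. Smith, Moduli of flat conformal structures of hyperbolic type, arXiv:0804.0744.

{\bf [Su]} D. Sullivan, On the ergodic theory at infinity of an arbitrary discrete group of hyperbolic motions, {\it Ann. of Math. Studies} 97 (1981) 465--497.

{\bf [Tu]} P. Tukia, On quasiconformal groups, {\it J. Analyse Math.} 46 (1986) 318--346.

{\bf [Va]} J. V\"ais\"al\"a, {\it Lectures on $n$-dimensional Quasiconformal Mappings}, Lecture Notes in Math. 229, 1971.

{\bf [Ve]} A. Verjovsky, Codimension one Anosov flows, {\it Bol. Soc. Mat. Mexicana} 19 (1974) 49--77.

{\bf [Yu]} C. Yue, Quasiconformality in the geodesic flow of negatively curved manifolds, {\it Geom. Funct. Anal.} 6 (1996) 740--750.

{\bf [Zh1]} J. Zhang, On uniformly quasiconformal Anosov diffeomorphisms with two dimensional distributions, arXiv:2311.00251.

{\bf [Zh2]} J. Zhang, Codimension-one holomorphic Anosov diffeomorphisms, arXiv:2609.37695.
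}
\end{document}
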